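\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\BPI}{\mathrm{BPI}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\dom}{\operatorname{dom}}

\title{On $\mathrm{BPI}$ in the Generalized Cohen Model Without Ramsey Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Boolean prime ideal theorem is known to hold in the Cohen model, and in its generalization $N(I,Q)$, by arguments that rest on partition theorems. We give a short proof that uses none. We show that a filter which is maximal among those with a given finite support is an ultrafilter, by induction on the number of further generic filters needed to define the element to be decided. The inductive step applies the inductive hypothesis to two auxiliary filters and takes a limit. The proof is the same for every poset $Q$ and every infinite $I$, and it yields the strongest form of Ransom's filter extension property for these models.
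\end{abstract}

\maketitle

\section{Introduction}
The axiom of choice extends a filter to an ultrafilter by deciding the elements of a Boolean algebra one after another. The Boolean prime ideal theorem ($\BPI$) asserts only that such an extension exists. To verify it in a model without choice, one must therefore make many decisions at once, and explain why they do not conflict. This paper gives an elementary explanation for the generalized Cohen model $N(I,Q)$, which adjoins to a model of $\mathrm{ZFC}$ a set of mutually $Q$-generic filters, indexed by $I$, without adjoining the indexing.

Halpern \cite{Hal} separated $\BPI$ from choice in set theory with atoms. He took a filter that is maximal among those with a given support, and showed by a combinatorial argument that it is an ultrafilter. Halpern and L\'evy \cite{HLe} did the same in the Cohen model $N(\omega,2^{<\omega})$, where the combinatorial input is the Halpern--L\"auchli theorem \cite{HLa}, and Stefanovi\'c \cite{Ste} extended their proof to every $Q$. For the Cohen model, Repick\'y \cite{Rep} gave a shorter argument, which replaces the full partition theorem by an elementary case of it.

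More recently, Ransom \cite{Ran} proved $N(I,Q)\vDash\BPI$ by adapting Harrington's forcing proof of the Halpern--L\"auchli theorem. For large $I$, his argument uses the Erd\H{o}s--Rado theorem and a finite Ramsey lemma on compatible conditions. A comparison of the names over different index sets then covers the remaining $I$. He also controls the symmetries of the ultrafilter. We reprove the result with that control included; the notation is recalled in section 2.

\begin{theorem}[Halpern, L\'evy, \cite{HLe}, Stefanovi\'c, \cite{Ste}, Ransom, \cite{Ran}]\label{main}
Let $M\vDash\mathrm{ZFC}$, let $I\in M$ be infinite, and let $Q\in M$ be a nonempty poset.\footnote{If $I$ is finite or $Q$ is empty, then every name is hereditarily symmetric and $N(I,Q)\vDash\mathrm{ZFC}$.}
\begin{enumerate}[label=(\roman*)]
\item $N(I,Q)\vDash\BPI$.
\item If $\dot B,\dot F\in\HS$ and $1$ forces that $\dot F$ is a filter on the Boolean algebra $\dot B$, then there is a $\dot U\in\HS$, with $\sym(\dot B)\cap\sym(\dot F)\subseteq\sym(\dot U)$, which $1$ forces to be an ultrafilter on $\dot B$ extending $\dot F$.
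\end{enumerate}
\end{theorem}

Our proof is an induction on the number of generic filters that occur as parameters in the element to be decided. To pass from $n$ parameters to $n+1$, we single out one of them, $a$, and proceed as follows.
\begin{enumerate}
\item We replace $a$ by a condition $q\in Q$. Conditions lie in the ground model and do not count as parameters, so the case $n$ gives a decision for every $q$.
\item We take the limit of these decisions as $q$ tends to $a$. The filter along which the limit is taken may depend on $a$, so the case $n$ also shows that the limit exists.
\item Any conflict among the limit decisions would be forced by a condition, and so would already be a conflict among the decisions in (1).
\end{enumerate}
These three steps replace all of the combinatorics in the earlier proofs. In contrast to \cite{Rep}, no case of the Halpern--L\"auchli theorem is used or proved along the way, and $Q$ is arbitrary. In contrast to \cite{Ran}, the size of $I$ plays no role. We quote only the basic facts about symmetric extensions in subsection 2.1.

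Several ingredients are borrowed. Maximal filters with a given support come from \cite{Hal}, and the lemmas of section 2 are versions of classical properties of the Cohen model from \cite{HLe}. Treating one parameter at a time is an idea of \cite{Rep}. Limits along ultrafilters are used to prove $\BPI$ in an argument of Pincus and Blass \cite{Bla}, whose filter on finite sequences resembles the one in our first step, and in Zapletal's work on intersection models \cite{Zap}. In those two arguments the ultrafilter that takes the limit is supplied by a hypothesis. Our contribution is the inductive step, in which both the approximate decisions and the means of taking their limit come from the inductive hypothesis.

\subsection{Outline}
In section 2, we define the model and prove three routine lemmas on supports. In section 3, we carry out the induction and obtain theorem \ref{main}(i). A reader who knows the Cohen model can begin there. In section 4, we deduce theorem \ref{main}(ii) and the filter extension property of \cite{Ran}. Section 5 poses a question.

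\section{Preliminaries}

\subsection{The Generalized Cohen Model}
Fix $M$, $I$ and $Q$ as in theorem \ref{main}. The letters $E,E',e$ always denote finite subsets of $I$.

\begin{definition}
Let $\mathbb P$ be the set of finite partial functions from $I$ to $Q$, where $p'\leq p$ if $\dom(p)\subseteq\dom(p')$ and $p'(i)\leq p(i)$ for all $i\in\dom(p)$. The group $\mathcal G$ of permutations of $I$ that move finitely many points acts on conditions and on names by
$$
\pi p=p\circ\pi^{-1},\qquad \pi\dot x=\{\langle\pi p,\pi\dot w\rangle\mid\langle p,\dot w\rangle\in\dot x\}.
$$
Let $\sym(\dot x)$ be the stabilizer of $\dot x$, and let $\fix(E)$ be the pointwise stabilizer of $E$. The class $\HS$ consists, recursively, of the names $\dot x\subseteq\mathbb P\times\HS$ with $\fix(E)\subseteq\sym(\dot x)$ for some $E$. Any such $E$ is said to \emph{support} $\dot x$. For $G$ a $\mathbb P$-generic filter over $M$, let
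$$
N=N(I,Q)=\{\dot x^G\mid\dot x\in\HS\},\qquad N_E=\{\dot x^G\mid\dot x\in\HS\text{ is supported by }E\}.
$$
\end{definition}

We use the following standard facts (see \cite[Chapter 5]{Jec} and \cite{Kar}). The class $N$ is a transitive model of $\mathrm{ZF}$ containing $M$, and $(\pi\dot x)^{\pi G}=\dot x^G$ for $\pi\in\mathcal G$. The forcing relation relativized to $\HS$, which we write as $\Vdash$, satisfies the forcing theorem for $N$ and the symmetry lemma:
$$
p\Vdash\varphi(\dot x_1,\dots,\dot x_k)\iff\pi p\Vdash\varphi(\pi\dot x_1,\dots,\pi\dot x_k).
$$

Let $\dot a_i=\{\langle p,\check q\rangle\mid p(i)=q\}$, so that $\pi\dot a_i=\dot a_{\pi i}$. Each $a_i=\dot a_i^G$ is a $Q$-generic filter over $M$, and
\begin{equation}\label{G}
G=\{p\in\mathbb P\mid p(i)\in a_i\text{ for all }i\in\dom(p)\}.
\end{equation}
Let $A=\{a_i\mid i\in I\}$. Then $M\cup\{A\}\subseteq N_\emptyset$ and $a_i\in N_{\{i\}}$. For $q\in Q$, put
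$$
[q]=\{a\in A\mid q\in a\}.
$$
If $q\leq t$ then $[q]\subseteq[t]$. Since $I$ is infinite, every $[q]$ is nonempty by genericity. Two distinct generic filters contain incompatible conditions, so finitely many distinct members of $A$ contain pairwise incompatible conditions.

\subsection{Supports}
The first lemma will often be used without comment.

\begin{lemma}\label{definability}
If $1\Vdash\exists!z\,\varphi(z,\dot x_1,\dots,\dot x_k)$, then $1\Vdash\varphi(\dot z,\dot x_1,\dots,\dot x_k)$ for some $\dot z\in\HS$ with $\bigcap_j\sym(\dot x_j)\subseteq\sym(\dot z)$. In particular, a set that is definable in $N$ from members of $N_E$ belongs to $N_E$.
\end{lemma}
\begin{proof}
For each of a dense set of conditions, choose a name in $\HS$ that it forces to be the witness, and let $\alpha$ exceed the name-ranks of these names. Let $\dot z$ be the set of all $\langle p,\dot w\rangle$ such that $\dot w\in\HS$ has name-rank below $\alpha$ and $p\Vdash\exists z\,(\varphi(z,\dot x_1,\dots,\dot x_k)\wedge\dot w\in z)$. Then $\dot z$ names the witness, and the symmetry lemma gives the inclusion. For the last statement, let the definition return $\emptyset$ whenever it has no unique solution.
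\end{proof}

\begin{lemma}\label{parameters}
If $z\in N_{E\cup e}$, then $z=h(\langle a_j\mid j\in e\rangle)$ for some function $h\in N_E$ with domain $A^e$.
\end{lemma}
\begin{proof}
Let $\dot z$ be a name for $z$ supported by $E\cup e$. The canonical name for
$$
h=\{(\langle a_{\pi j}\mid j\in e\rangle,\ (\pi\dot z)^G)\mid\pi\in\fix(E)\}
$$
is supported by $E$. It suffices to show that $h$ is a function, since we can then extend it to $A^e$ by the value $\emptyset$. Suppose that $\pi,\sigma\in\fix(E)$ and $a_{\pi j}=a_{\sigma j}$ for all $j\in e$. The finite injection $\pi j\mapsto\sigma j$, for $j\in E\cup e$, keeps each point in its fiber under $i\mapsto a_i$, so it extends to a $\tau\in\mathcal G$ that does the same. Then $\tau\pi\dot z=\sigma\dot z$, and $\tau G=G$ by (\ref{G}). Hence $(\sigma\dot z)^G=(\tau\pi\dot z)^{\tau G}=(\pi\dot z)^G$.
\end{proof}

\begin{lemma}[Continuity]\label{continuity}
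Let $z\in N_E$, and let $b_1,\dots,b_m$ be distinct members of $A\setminus\{a_j\mid j\in E\}$. If $N\vDash\varphi(z,b_1,\dots,b_m)$, then there are $t_k\in b_k$ such that $N\vDash\varphi(z,c_1,\dots,c_m)$ whenever $c_k\in[t_k]$ for all $k$.
\end{lemma}
\begin{proof}
Write $b_k=a_{i_k}$, let $\dot z$ be a name for $z$ supported by $E$, and let $p\in G$ force $\varphi(\dot z,\dot a_{i_1},\dots,\dot a_{i_m})$. Extending $p$ within $G$, we may assume that its domain contains $E\cup\{i_1,\dots,i_m\}$, and that each $t_k=p(i_k)$ is incompatible with $p(j)$ for every other $j$ in this set.

Suppose that $c_k=a_{j_k}\in[t_k]$ for all $k$. By the incompatibilities, the $j_k$ are distinct and lie outside $E$, so some $\pi\in\fix(E)$ sends each $i_k$ to $j_k$. Let $E'=E\cup\{j_1,\dots,j_m\}$. For every $\sigma\in\fix(E')$, the condition $\sigma\pi p$ forces $\varphi(\dot z,\dot a_{j_1},\dots,\dot a_{j_m})$. Any $p'\leq(\pi p){\upharpoonright}E'$ is compatible with one of these conditions: let $\sigma$ move $\dom(\pi p)\setminus E'$ off $\dom(p')$. Thus $(\pi p){\upharpoonright}E'$ forces the same statement, and it lies in $G$ by (\ref{G}).
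\end{proof}

\section{$\mathrm{BPI}$ in the Generalized Cohen Model $N(I,Q)$}

\subsection{Maximal Filters}
All filters on Boolean algebras are proper. A filter $U$ \emph{decides} $y$ if $y\in U$ or $\neg y\in U$, and $y$ is \emph{$U$-positive} if $\neg y\notin U$.

\begin{definition}
A filter $U\in N_E$ on a Boolean algebra $B\in N_E$ is \emph{$E$-maximal} if no filter on $B$ in $N_E$ properly contains it.
\end{definition}

\begin{observation}\label{absorb}
Let $U$ be an $E$-maximal filter on $B$, and let $X\in N_E$ be a subset of $B$ all of whose finite meets are $U$-positive. Then $U\cup X$ generates a filter in $N_E$, and so $X\subseteq U$.
\end{observation}

\begin{lemma}\label{maximal}
Every filter $F\in N_E$ on a Boolean algebra $B\in N_E$ extends to an $E$-maximal filter $U$. Given names for $B$ and $F$ supported by $E$, a name for $U$ supported by $E$ can be chosen independently of $G$.
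\end{lemma}
\begin{proof}
Take a name supported by $E$ for the underlying set of $B$, and let $R$ be its range. In $M$, enumerate as $\langle\dot X_\xi\mid\xi<\lambda\rangle$ the names contained in $\mathbb P\times R$ that are supported by $E$, and let $X_\xi=\dot X_\xi^G$. The canonical name for $\langle X_\xi\mid\xi<\lambda\rangle$ is supported by $E$. Every subset of $B$ in $N_E$ occurs in this sequence, since its name $\dot X$ can be replaced by $\{\langle p,\dot w\rangle\in\mathbb P\times R\mid p\Vdash\dot w\in\dot X\}$.

Now recurse in $N$, starting from $F$ and taking unions at limits. At stage $\xi$, if the current filter together with $X_\xi$ generates a filter on $B$, pass to that filter; otherwise do nothing. The result $U$ is $E$-maximal, because any filter in $N_E$ containing $U$ was added at its stage. As $U$ is defined from $B$, $F$ and the sequence, lemma \ref{definability} provides the name.
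\end{proof}

\subsection{The Induction}
In the next proof, $\mathcal P(Q)$ and the powers $B^A$ and $B^S$ are computed in $N$, and the powers carry the pointwise operations. The induction itself takes place in $M[G]$.

\begin{theorem}\label{ultra}
Every $E$-maximal filter is an ultrafilter.
\end{theorem}
\begin{proof}
Every member of $N$ lies in some $N_{E\cup e}$, so it suffices to prove the following for all $n<\omega$.
\begin{itemize}[leftmargin=3.5em]
\item[$(*)_n$] For all $E$ and $e$ with $|e|=n$, every $E$-maximal filter on a Boolean algebra $B\in N_E$ decides every element of $B\cap N_{E\cup e}$.
\end{itemize}
For $n=0$, if $y\in B\cap N_E$ is positive, apply observation \ref{absorb} to $X=\{y\}$.

Assume $(*)_n$. Let $U$ be an $E$-maximal filter on $B$, and let $y\in B\cap N_{E\cup e\cup\{i\}}$, where $|e|=n$ and $i\notin e$. By lemma \ref{parameters}, there is a function $h:A\times A^e\to B$ in $N_E$ (reset any values outside $B$ to $0$) such that
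$$
y=f(a_i),\qquad\text{where }f=h(\,\cdot\,,\langle a_j\mid j\in e\rangle)\in B^A\cap N_{E\cup e}.
$$
If $a_i=a_j$ for some $j\in E\cup e$, then $y\in N_{E\cup e}$ and $(*)_n$ applies. Otherwise, fix $r\in a_i$ such that $a_j\notin[r]$ for all $j\in E\cup e$. Let $\Phi$ be the subalgebra of $B^A$ generated by the functions $h(\,\cdot\,,\vec c\,)$ with $\vec c\in(A\setminus[r])^e$. Then $f\in\Phi$ and $\Phi\in N_E$.

\medskip
\noindent\textbf{Step 1.} \emph{There is a sequence $\langle W_q\mid q\in Q\rangle\in N_E$ of filters on $B^A$, each deciding $f$, such that}
\begin{equation}\label{consistent}
\text{if $g_k\in W_{q_k}$ for $k=1,\dots,m$, then $\textstyle\bigwedge_k g_k(c_k)$ is $U$-positive for some $c_k\in[q_k]$.}
\end{equation}

Let $S$ be the set of finite partial functions $s$ from $Q$ to $A$ with $s(q)\in[q]$ for all $q\in\dom(s)$. Say that a property holds for \emph{almost all} $s$ if it holds for all $s\in S$ whose domain contains some fixed finite subset of $Q$. Every finite subset of $Q$ is the domain of some $s\in S$, so
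$$
\{w\in B^S\mid w(s)\in U\text{ for almost all }s\}
$$
is a filter on $B^S$. It lies in $N_E$; extend it to an $E$-maximal filter $W$.

For $g\in B^A$ and $q\in Q$, define $g^q\in B^S$ by $g^q(s)=g(s(q))$ if $q\in\dom(s)$, and $g^q(s)=0$ otherwise. Since $q\in\dom(s)$ for almost all $s$, the map $g\mapsto g^q$ induces a homomorphism $B^A\to B^S/W$. Hence
$$
W_q=\{g\in B^A\mid g^q\in W\}
$$
is a filter, which decides $g$ whenever $W$ decides $g^q$. As $q\in M$, we have $f^q\in N_{E\cup e}$. By $(*)_n$, $W$ decides $f^q$, and so $W_q$ decides $f$.

To check (\ref{consistent}), let $w=\bigwedge_k g_k^{q_k}\in W$. Since $\neg w\notin W$, there is an $s\in S$ whose domain contains every $q_k$ and for which $\neg w(s)\notin U$. Take $c_k=s(q_k)$.

\medskip
\noindent\textbf{Step 2.} \emph{There is a family $\langle D_a\mid a\in A\rangle\in N_E$ of filters on $\mathcal P(Q)$ such that $D_a$ contains the cone $\{q\mid q\leq t\}$ for each $t\in a$, and $D_{a_i}$ decides $T=\{q\in Q\mid f\in W_q\}$.}

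\smallskip
Each $a\in A$ is directed, so its cones generate a filter $C_a$ on $\mathcal P(Q)$. Extend $C_{a_i}$ to an $(E\cup\{i\})$-maximal filter $D$. Since $T\in N_{E\cup e}$, the hypothesis $(*)_n$, with $E\cup\{i\}$ in place of $E$, shows that $D$ decides $T$. By lemma \ref{parameters}, there is a family $\langle D_a\mid a\in A\rangle\in N_E$ with $D_{a_i}=D$. Whenever $D_a$ is not a filter on $\mathcal P(Q)$ extending $C_a$, replace it by $C_a$.

\medskip
\noindent\textbf{Step 3.} \emph{$U$ decides $y$.}

\smallskip
For $a\in A$, take the limit of the filters $W_q$ along $D_a$, and evaluate it at $a$:
$$
\Phi_a=\{g\in\Phi\mid\{q\mid g\in W_q\}\in D_a\},\qquad X=\{g(a)\mid a\in[r],\ g\in\Phi_a\}.
$$
Each $\Phi_a$ is a filter on $\Phi$, and $X\in N_E$. If $T\in D_{a_i}$ then $f\in\Phi_{a_i}$, and if $Q\setminus T\in D_{a_i}$ then $\neg f\in\Phi_{a_i}$. Thus $X$ contains $y$ or $\neg y$. By observation \ref{absorb}, it remains to show that every finite meet from $X$ is $U$-positive.

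As each $\Phi_a$ is closed under meets, such a meet has the form $\bigwedge_k g_k(b_k)$, with $b_1,\dots,b_m\in[r]$ distinct and $g_k\in\Phi_{b_k}$. Suppose that it is not $U$-positive. By the choice of $r$ and $\Phi$, the tuple $(B,U,g_1,\dots,g_m)$ lies in some $N_{E'}$ with $a_j\notin[r]$ for all $j\in E'$. Lemma \ref{continuity} therefore gives $t_k\in b_k$ such that $\bigwedge_k g_k(c_k)$ is not $U$-positive for any choice of $c_k\in[t_k]$. The filter $D_{b_k}$ contains both $\{q\mid q\leq t_k\}$ and $\{q\mid g_k\in W_q\}$, so there is a $q_k\leq t_k$ with $g_k\in W_{q_k}$. Since $[q_k]\subseteq[t_k]$, this contradicts (\ref{consistent}).
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(i)]
A Boolean algebra in $N$ and a filter on it in $N$ lie in a common $N_E$. Apply lemma \ref{maximal} and theorem \ref{ultra}.
\end{proof}

\begin{remark}
It is important that $(*)_n$ ranges over all $E$ and all algebras. Step 1 keeps $E$ and changes the algebra, while step 2 changes both. We never enlarge the support of $U$ itself: until the theorem is proved, an $E$-maximal filter is not known to be $(E\cup e)$-maximal.
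\end{remark}

\section{The Filter Extension Property}
Section 3 produces an ultrafilter with the same support as the given filter. To retain every symmetry of the name, we extend all of its translates at once.

\begin{proof}[Proof of theorem \ref{main}(ii)]
Let $J=\{((\pi\dot B)^G,(\pi\dot F)^G)\mid\pi\in\mathcal G\}$. The canonical name for $J$ is supported by $\emptyset$. By the symmetry lemma, each $j\in J$ is a pair $(B_j,F_j)$ consisting of a Boolean algebra and a filter on it. In $N$, take the free Boolean algebra on generators $v_{j,x}$, for $j\in J$ and $x\in B_j$, and consider its elements
$$
v_{j,x\wedge x'}\leftrightarrow(v_{j,x}\wedge v_{j,x'}),\qquad v_{j,\neg x}\leftrightarrow\neg v_{j,x},\qquad v_{j,u}\qquad(x,x'\in B_j,\ u\in F_j).
$$
Finitely many of these involve only finitely many $j$, and only a finite subalgebra of each $B_j$. On that subalgebra the trace of $F_j$ extends to an ultrafilter, so one truth assignment satisfies them all. The displayed elements therefore generate a filter, which is definable from $J$.

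By lemmas \ref{definability} and \ref{maximal} and theorem \ref{ultra}, this filter extends to an ultrafilter $H$ with a name that is supported by $\emptyset$ and does not depend on $G$. Writing $B=\dot B^G$ and $F=\dot F^G$, the set
$$
U=\{x\in B\mid v_{(B,F),x}\in H\}
$$
is an ultrafilter on $B$ extending $F$. It is defined from $B$, $F$, $J$ and $H$, so lemma \ref{definability} gives the required name.
\end{proof}

As in \cite{Ran}, a family of subsets of $x$ has the $\mathrm{FIP}$ if all of its finite intersections, including the empty intersection $x$, are infinite. We write $\dot x\setminus\dot y$ for a name in $\HS$ for the difference. The next statement contains both theorem 4.1 of \cite{Ran}, where $K$ is the pointwise stabilizer of the supports of $\dot F$ and $\dot x$, and its strengthening at the end of section 5 of that paper.

\begin{corollary}[Ransom, \cite{Ran}]
Let $\dot F,\dot x,\dot y\in\HS$, and suppose that $1$ forces that $\dot y\subseteq\dot x$ and that $\dot F\subseteq\mathcal P(\dot x)$ has the $\mathrm{FIP}$. Let $K$ be a subgroup of $\sym(\dot F)\cap\sym(\dot x)$. For every $p\in\mathbb P$, there are $p'\leq p$ and $\dot y'\in\{\dot y,\dot x\setminus\dot y\}$ such that
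$$
1\Vdash\text{``}\dot F\cup\{\langle\pi p',\pi\dot y'\rangle\mid\pi\in K\}\text{ has the }\mathrm{FIP}.\text{''}
$$
\end{corollary}
\begin{proof}
It is forced that $\dot F$ and the cofinite subsets of $\dot x$ generate a filter on $\mathcal P(\dot x)$. By lemma \ref{definability} and theorem \ref{main}(ii), some name $\dot U$ fixed by $K$ is forced to be an ultrafilter extending it. In particular, $\dot U$ is forced to have the $\mathrm{FIP}$. Choose $p'\leq p$ and $\dot y'$ with $p'\Vdash\dot y'\in\dot U$. Then $\pi p'\Vdash\pi\dot y'\in\dot U$ for all $\pi\in K$, so the displayed family is forced to be contained in $\dot U$.
\end{proof}

\section{A Question}
The induction in theorem \ref{ultra} depends on supports being finite, whereas symmetric extensions that satisfy dependent choice typically use countable supports.

\begin{question}
Is there a version of the limit argument in theorem \ref{ultra} that proves $\BPI$ in a symmetric extension with countable supports?
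\end{question}

\end{document}
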